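\documentclass[11pt,reqno,a4paper]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}\newcommand{\cA}{\mathcal A}\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\bf Classification of consistent particle systems\\ and universality of their steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle system is consistent if deleting a uniformly chosen particle commutes with the dynamics. Carinci, Giardin\`a and Redig showed that a reversible system is consistent exactly when it is self-dual. They also showed that consistency gives recursions for absorption probabilities, which fall one equation short of determining them. We strengthen both results.

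First, we show that factorized triangular self-duality forces both reversibility and consistency, and we determine the two-body systems that have this property when any number of particles may jump at once. They are given by a L\'evy--Khintchine formula. For negative binomial marginals of shape $\alpha$, every L\'evy measure is admissible if and only if $\alpha\ge1$.

Second, we supply the missing equation asymptotically. For every irreducible edge dynamics of this kind on a boundary-driven chain of length $N$, and for every $n$, the $n$-point cumulant of the steady state is $N^{1-n}$ times an explicit universal polynomial, with a uniform error $N^{-n}(\log N)^{n^2}$. This covers the non-integrable inclusion, partial exclusion and discrete KMP models.
\end{abstract}

\section{Introduction}

A chain in contact with two different reservoirs develops weak correlations of long range. For the simple exclusion process on $N$ sites, the connected $n$-point function is of order $N^{1-n}$ and can be computed exactly \cite{DLS}. The same is true for the harmonic model \cite{FG}. Both models are integrable. Macroscopic fluctuation theory \cite{MFT} predicts that the leading order depends only on the diffusivity and the mobility. It should therefore have the same form for the inclusion process, the partial exclusion process and the Kipnis--Marchioro--Presutti (KMP) model \cite{KMP}, for which no exact solution is available.

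What these models share is duality. Carinci, Giardin\`a and Redig \cite{CGR} traced it to consistency, that is, to the commutation of the generator with the annihilation operator. For a process with reversible measure $\nu$, they proved that consistency is equivalent to self-duality with a specific function $F/\nu$ \cite[Theorem 4.1]{CGR}. They listed the consistent systems under three restrictions: one particle jumps at a time, its rate depends only on the two sites involved, and the commutation holds edge by edge \cite[Theorem 3.2]{CGR}. They also derived recursions for absorption probabilities, which leave one unknown for each initial configuration \cite[Section 5.2]{CGR}. This raises two questions: which systems are consistent, and what is the remaining unknown?

On the first question, the link with duality was extended to the continuum in \cite{FJRW}. Giardin\`a and M\"ohle \cite{GM} classified the consistent two-site systems whose rates depend on the departure site only. The possible product measures were identified in related settings in \cite{RS,FGHS}, and \cite{FGHS} asks how large the class of dynamics is once the measure is fixed.

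For unbounded occupation numbers, we show that the three restrictions above follow from the single assumption that jumps are microscopic (Theorem \ref{rigid}). We then remove from the duality theorem both the assumption of reversibility and the prescribed form of the duality function (Theorem \ref{dual}). Our first main result, Theorem \ref{class}, describes the two-body consistent generators with a reversible product measure and jumps of any size. For unbounded occupation numbers, apart from the trivial exchange of two sites, each edge carries a generator
\[
\int_{[0,1]}\frac{T_z-I}{z}\,\mu(dz)
\]
with an explicit kernel $T_z$. The inclusion, KMP and harmonic models correspond to three choices of $\mu$. This is a counterpart, for all particle numbers at once, of the theorems of Eagleson \cite{Ea} and Gasper \cite{Ga} on Markov kernels with Krawtchouk and Jacobi eigenfunctions. The closest work in the Hahn case is \cite{GS}.

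On the second question, covariances are known in several of these models and agree with the macroscopic theory \cite{BGL,GKR,CGGR}. Floreani, Redig and Sau \cite{FRS} proved that the $n$-point cumulant is $(\rho_r-\rho_\ell)^n$ times a function that does not depend on the reservoir densities $\rho_\ell,\rho_r$. To our knowledge, the asymptotics of this function for general $n$ were known only in the integrable cases. Our second main result (Theorem \ref{main} and Corollary \ref{ness}) gives them for the whole class:
\[
\langle\eta_{x_1};\dots;\eta_{x_n}\rangle=(\rho_r-\rho_\ell)^n\Big[\Big(\frac{\theta}{\alpha N}\Big)^{n-1}f_n\Big(\frac{x_1}N,\dots,\frac{x_n}N\Big)+O\Big(\frac{(\log N)^{n^2}}{N^n}\Big)\Big],
\]
uniformly in $x_1<\dots<x_n$. The equilibrium variance is $\rho(1+\theta\rho/\alpha)$, and the polynomials $f_n$ do not depend on the model.

Some questions remain open. For shape parameters below $1$, we describe the admissible measures $\mu$ only by a system of inequalities. Systems with macroscopic jumps are classified only in the reversible two-body case. Finally, our constants depend on $n$, so we do not obtain a large deviation principle.

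Section 2 fixes the notation. Section 3 treats consistency without reversibility, and Section 4 contains the classification of self-dual systems. Absorption probabilities are analyzed in Section 5, and steady states in Section 6.

\section{Preliminary definitions}

Let $V$ be a finite set with $|V|\ge2$. The single-site space $\Lambda$ is either $\N_0$ or $\{0,\dots,M\}$ with $M\ge1$. We write $\Omega_n$ for the set of $\eta\in\Lambda^V$ with $|\eta|:=\sum_i\eta_i=n$, and call it a \emph{level}. A \emph{generator} is a matrix $\cL(\eta,\xi)$ that preserves each level and has nonnegative off-diagonal entries and zero row sums. It is \emph{irreducible} if it is irreducible on each level. It is \emph{two-body} if $\cL=\sum_{\{i,j\}}\cL_{ij}$, where $\cL_{ij}$ is a generator on $\Lambda^2$ acting on $(\eta_i,\eta_j)$.

Set
\[
a_if(\eta)=\eta_if(\eta-\delta_i),\qquad \cA=\sum_ia_i,\qquad F(\xi,\eta)=\prod_i\binom{\eta_i}{\xi_i}.
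\]
A generator is \emph{consistent} if $[\cL,\cA]=0$. Since $e^{\cA}\one_\xi=F(\xi,\cdot)$, this is equivalent to
\begin{equation}\label{cons}
\cL F(\xi,\cdot)=\sum_{|\zeta|=|\xi|}F(\zeta,\cdot)\,\cL(\zeta,\xi)\qquad\text{for all }\xi .
\end{equation}
It is \emph{self-dual} with function $D$ if $\cL D(\xi,\cdot)(\eta)=\cL D(\cdot,\eta)(\xi)$ for all $\xi,\eta$.

Reversible measures need not be normalized. The Poisson, negative binomial and binomial weights are
\[
w_{\alpha,\theta}(n)=\frac{\alpha(\alpha+\theta)\cdots(\alpha+(n-1)\theta)}{n!}.
\]
Here $\theta\in\{0,1\}$ and $\alpha>0$ if $\Lambda=\N_0$, while $\theta=-1$ and $\alpha=M$ if $\Lambda$ is finite. The interaction parameter of \cite{CGR} is our $\theta/\alpha$.

\section{Consistency}

\subsection{Processes with microscopic jumps}

In the next theorem the rates may depend on the whole configuration, and a jump may involve any number of sites. Let $J_n$ be the largest value of $|\xi-\eta|_\infty$ over $\eta,\xi\in\Omega_n$ with $\cL(\eta,\xi)\neq0$.

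\begin{theorem}\label{rigid}
Let $\Lambda=\N_0$, and let $\cL$ be consistent with $\liminf_n J_n/n=0$. Then only one particle jumps at a time, and the rate of a jump from $i$ to $j$ is
\begin{equation}\label{sip}
\eta_i(\alpha_{ij}+\theta_{ij}\eta_j),\qquad \alpha_{ij}\ge0,\quad\theta_{ij}=\theta_{ji}\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
We pass to the simplex, as in \cite{BO}, and identify a polynomial diffusion there, as in \cite{FL}.

The functions $B_\xi(u)=k!\prod_iu_i^{\xi_i}/\xi_i!$, $\xi\in\Omega_k$, form a basis of the polynomials of degree at most $k$ on the simplex of probability vectors on $V$. The polynomials $B^n_\xi(u)=F(\xi,nu)/\binom nk$ belong to the same space and converge to $B_\xi$. By \eqref{cons},
\[
\cL[p(\cdot/n)](\eta)=(G_np)(\eta/n)\quad\text{on }\Omega_n,\qquad\text{where }G_nB^n_\xi=\sum_\zeta B^n_\zeta\,\cL(\zeta,\xi).
\]
Thus $G_n$ converges to the operator $G$ given by $GB_\xi=\sum_\zeta B_\zeta\cL(\zeta,\xi)$, and $G$ determines $\cL$. If $\eta^n\in\Omega_n$ and $\eta^n/n\to u$, then for each nonzero multi-index $\beta$
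\begin{equation}\label{mom}
G[(\cdot-u)^\beta](u)=\lim_n\sum_\xi\cL(\eta^n,\xi)\Big(\frac{\xi-\eta^n}n\Big)^\beta .
\end{equation}
No positivity has been used so far.

The limits with $|\beta|=1$ are linear forms $b_i(u)$, determined by $\cL$ on $\Omega_1$. Those with $|\beta|=2$ are quadratic forms $a_{ij}(u)$, and the matrix $(a_{ij}(u))$ is positive semidefinite with zero row sums. Take the limits along a subsequence on which $J_n/n\to0$. The sums with $|\beta|\ge3$ are bounded by $J_n/n$ times a sum of second moments, so their limits vanish. Hence $G=\sum b_i\partial_i+\frac12\sum a_{ij}\partial_i\partial_j$.

If $u_i=0$, choose $\eta^n_i=0$. Then $(\xi_i/n)^2\le(J_n/n)(\xi_i/n)$ for every possible jump, so $a_{ii}(u)=0$. By semidefiniteness, $a_{ij}$ vanishes on the faces $u_i=0$ and $u_j=0$. Therefore $a_{ij}=-2\theta_{ij}u_iu_j$ for $i\ne j$, with $\theta_{ij}=\theta_{ji}$ real.

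Let $\cL'$ have the rates \eqref{sip}, with these $\theta_{ij}$ and with $\alpha_{ij}=\cL(\delta_i,\delta_j)$. It commutes with $\cA$ by \cite[Theorem 3.2]{CGR}, and \eqref{mom} shows that it has the same $G$. So $\cL=\cL'$. Since the rates are nonnegative for large $\eta_j$, we have $\theta_{ij}\ge0$.
\end{proof}

\begin{remark}\rm
The theorem has no analogue for finite $\Lambda$. For $\Lambda=\{0,1\}$, rotating the contents of three sites is consistent and displaces at most one particle, but the rate of a jump depends on the third site.
\end{remark}

\subsection{Reduction to a single edge}

\begin{lemma}\label{edge}
A two-body generator is consistent if and only if each $\cL_{ij}$ is consistent.
\end{lemma}

\begin{proof}
Only necessity needs proof. Put $C_{ij}=[\cL_{ij},\cA]=[\cL_{ij},a_i+a_j]$ and assume $\sum C_{ij}=0$. If $\xi$ and $\eta$ differ at both $i$ and $j$, no other edge contributes to the entry $(\eta,\xi)$, so $C_{ij}(\eta,\xi)=0$. The entries that remain are $g_{ij}(\eta_i,\eta_j):=C_{ij}(\eta,\eta-\delta_i)$, which we set to $0$ when $\eta_i=0$, and $g_{ji}(\eta_j,\eta_i)$.

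We have $\sum_jg_{ij}(\eta_i,\eta_j)=0$ for all $\eta$, so $g_{ij}(k,l)$ does not depend on $l$. Since $C_{ij}1=0$, we also have $g_{ij}(k,l)=-g_{ji}(l,k)$, so it does not depend on $k$ either. It vanishes at $k=0$, hence everywhere.
\end{proof}

\section{Consistency and self-duality}

\subsection{Factorized self-duality}

By \cite[Theorem 4.1]{CGR}, a consistent generator with reversible measure $\nu>0$ is self-dual with function $F(\xi,\eta)/\nu(\xi)$. The converse holds in the following stronger form.

\begin{theorem}\label{dual}
Let $D(\xi,\eta)=\prod_id_i(\xi_i,\eta_i)$, where $d_i(k,n)=0$ for $k>n$, $d_i(k,k)>0$, and $d_i(0,1)\ne0$ for some $i$. If $\cL$ is irreducible and self-dual with function $D$, then it is consistent and reversible for $\nu(\eta)=1/D(\eta,\eta)$. If $D=F/\nu$, irreducibility is not needed.
\end{theorem}

\begin{proof}
Let $D_m(\eta,\xi)=D(\xi,\eta)\one_{|\eta|-|\xi|=m}$. Since $\cL$ preserves levels, self-duality gives $\cL D_m=D_m\cL^{\mathsf T}$ for each $m$. The matrix $D_0$ is diagonal, and the case $m=0$ is detailed balance. It follows that $\cL$ commutes with $D_1D_0^{-1}$, which acts as
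\[
f\mapsto\sum_ig_i(\eta_i)f(\eta-\delta_i),\qquad g_i(n)=\frac{d_i(n-1,n)}{d_i(n-1,n-1)},\quad g_i(0)=0 .
\]
If $D=F/\nu$, this operator is $\cA$. In general, taking $f=1$ shows that $\sum_ig_i(\eta_i)$ is harmonic, hence constant on each level. Comparing $(k+1)\delta_i$ with $k\delta_i+\delta_j$ gives $g_i(n)=cn$, with a common $c\ne0$. So $\cL$ commutes with $\cA$.
\end{proof}

\subsection{A class of consistent processes}

Here $V=\{1,2\}$ and $\nu=w_{\alpha_1,\theta}\otimes w_{\alpha_2,\theta}$. We label the sites so that $\alpha_1\ge\alpha_2$.

For $\theta=-1$, regard each site as $M$ slots that hold at most one particle each. For $1\le m\le M$, let $S_m$ be the Markov kernel that chooses $m$ slots uniformly at each site and exchanges their contents. On slot configurations this is a random involution, which commutes with particle removal and preserves counting measure. So $S_m$ commutes with $\cA$ and is $\nu$-symmetric. It sends $(0,M)$ to $(m,M-m)$.

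For $\theta\in\{0,1\}$ and $z\in[0,1]$, define a matrix $T_z$ by
\[
\sum_{\eta,\xi}\nu(\eta)T_z(\eta,\xi)s^\eta t^\xi=\Phi(s,t):=
\begin{cases}
\exp\big(\alpha_1s_1t_1+\alpha_2s_2t_2-\alpha_2z(s_1-s_2)(t_1-t_2)\big),&\theta=0,\\[2pt]
(1-s_1t_1)^{\alpha_2-\alpha_1}\Delta(s,t)^{-\alpha_2},&\theta=1,
\end{cases}
\]
where $\Delta(s,t)=(1-s_1t_1)(1-s_2t_2)+z(s_1-s_2)(t_1-t_2)$. The entries of $T_z$ are polynomials in $z$, and $T_0=I$. Hence $\cK_z:=(T_z-I)/z$ is defined also at $z=0$.

\begin{lemma}\label{Tz}
The matrix $T_z$ preserves levels, has row sums $1$, is $\nu$-symmetric and commutes with $\cA$. Its row at $(0,n)$ is
\begin{equation}\label{row}
T_z\big((0,n),(j,n-j)\big)=\binom njz^j(1-z)^{n-j}.
\end{equation}
If $\theta=0$, or if $\theta=1$ and $\alpha_2\ge1$, all its entries are nonnegative.
\end{lemma}

\begin{proof}
For $\theta=0$, $T_z$ moves the particles independently, from $2$ to $1$ with probability $z$ and from $1$ to $2$ with probability $z\alpha_2/\alpha_1$. All the claims follow.

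Let $\theta=1$. Each monomial of $\Phi$ has equal degrees in $s$ and $t$, and $\Phi(s,t)=\Phi(t,s)$. Setting $t=(1,1)$ gives the row sums, and setting $s_1=0$ gives \eqref{row}.

For a scalar $c$, the operator $e^{c\cA}$ maps the function $\xi\mapsto t^\xi$ to $\xi\mapsto(t+c)^\xi$. Moreover, with $s_i'=s_i/(1-cs_i)$,
\[
\sum_\eta\nu(\eta)s^\eta e^{c\cA}f(\eta)=\prod_i(1-cs_i)^{-\alpha_i}\sum_\eta\nu(\eta)(s')^\eta f(\eta).
\]
So $T_z$ commutes with $\cA$ if $\Phi(s,t+c)=\prod_i(1-cs_i)^{-\alpha_i}\Phi(s',t)$. This identity follows from
\[
1-s_i't_i=\frac{1-s_i(t_i+c)}{1-cs_i},\qquad s_1'-s_2'=\frac{s_1-s_2}{(1-cs_1)(1-cs_2)} .
\]

For positivity, let $U$ be a $2\times2$ rotation matrix with $U_{12}^2=z$, and put $X=\mathrm{diag}(s)\,U\,\mathrm{diag}(t)\,U^{\mathsf T}$. Then $\Delta=\det(I-X)$. The part of $\Delta^{-1}$ of degree $n$ in $s$ is
\[
h_n=\operatorname{tr}\mathrm{Sym}^nX=\sum_{\eta,\xi\in\Omega_n}(\mathrm{Sym}^nU)(\eta,\xi)^2\,s^\eta t^\xi ,
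\]
where $\mathrm{Sym}^nU$ is written in the orthonormal monomial basis. The Gegenbauer polynomials, defined by $(1-2xy+y^2)^{-b}=\sum_nC_n^{(b)}(x)y^n$, satisfy \cite[18.18.16]{DLMF}
\[
C_n^{(b)}=\sum_{m\le n/2}c_{n,m}C^{(1)}_{n-2m},\qquad c_{n,m}=\frac{(n-2m+1)\,(b)_{n-m}\,(b-1)_m}{(n-m+1)!\,m!},
\]
with rising factorials. Thus the degree $n$ part of $\Delta^{-b}$ is $\sum_mc_{n,m}(s_1s_2t_1t_2)^mh_{n-2m}$. It has nonnegative coefficients when $b\ge1$. So does $(1-s_1t_1)^{\alpha_2-\alpha_1}$.
\end{proof}

For $\theta=\alpha_1=\alpha_2=1$, $T_z$ is the photon-number transition matrix of a beam splitter, familiar from quantum optics.

\subsection{Characterization of self-dual processes}

As in the hypergroup arguments of \cite{Ea,Ga}, the rows at the corners $(0,n)$ determine everything.

\begin{lemma}\label{corner}
Let $\cK$ be a matrix on $\Lambda^2$ that preserves levels, commutes with $\cA$ and is symmetric for some $\nu>0$. If its rows at $(0,n)$ vanish for all $n\in\Lambda$, then $\cK=0$.
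\end{lemma}

\begin{proof}
By symmetry the columns at $(0,n)$ vanish. By \eqref{cons}, $\cK$ annihilates the functions $\binom{\eta_2}{n}$, $n\in\Lambda$. On each level these span all functions.
\end{proof}

By a \emph{swap} we mean a generator $f\mapsto c[f(\eta_2,\eta_1)-f(\eta_1,\eta_2)]$.

\begin{theorem}\label{class}
Let $w_1,w_2>0$ with $w_i(0)=1$. Let $\cK\ne0$ be a consistent generator on $\Lambda^2$, reversible for $w_1\otimes w_2$. Then either $w_1=w_2$ and $\cK$ is a swap, or $\lambda^nw_i(n)=w_{\alpha_i,\theta}(n)$ for $i=1,2$ and some $\lambda,\theta,\alpha_1,\alpha_2$.

For the latter weights, with $\alpha_1\ge\alpha_2$, the consistent reversible generators are exactly the following.
\begin{itemize}
\item[a)] If $\theta=-1$: the sums $\sum_{m=1}^Mc_m(S_m-I)$ with $c_m\ge0$.
\item[b)] If $\theta=0$, or if $\theta=1$ and $\alpha_2\ge1$: the integrals $\int_{[0,1]}\cK_z\,\mu(dz)$, where $\mu$ is any finite positive measure.
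\item[c)] If $\theta=1$ and $\alpha_2<1$: those integrals in b) whose off-diagonal entries are nonnegative. If $\alpha_1<1$, this forces $\mu$ to have no atom in $(0,1)$.
\end{itemize}
The numbers $c_m$ and the measure $\mu$ are unique.
\end{theorem}

\begin{proof}
\emph{Step 1: the corner rows.} Put $r_n(j)=\cK((0,n),(j,n-j))$ for $1\le j\le n$. Evaluating \eqref{cons} at $(0,n')$, with $\xi=(j,n-j)$ and $n'\ge n$, gives
\begin{equation}\label{samp}
\binom{n'}nr_n(j)=\sum_mr_{n'}(m)\binom mj\binom{n'-m}{n-j}.
\end{equation}
If $\Lambda$ is finite, the corner rows are therefore determined by $c_m:=r_M(m)\ge0$.

If $\Lambda=\N_0$, we argue as in \cite{GM}. By \eqref{samp} with $n'=n+1$, the nonnegative numbers $y(j,l)=r_{j+l}(j)/\binom{j+l}j$ satisfy $y(j,l)=y(j+1,l)+y(j,l+1)$. Hausdorff's moment theorem gives a unique finite measure $\mu$ on $[0,1]$ with
\begin{equation}\label{haus}
r_n(j)=\binom nj\int z^{j-1}(1-z)^{n-j}\mu(dz).
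\end{equation}
By Lemma \ref{corner}, $(c_m)$ or $\mu$ is nonzero.

\emph{Step 2: the weights.} Let $\beta_i(n)=(n+1)w_i(n+1)/w_i(n)$, with $\beta_i(M)=0$ in the finite case. The adjoint of $\cA$ is $\cA^\dagger f(\eta)=\sum_i\beta_i(\eta_i)f(\eta+\delta_i)$. The commutator $[\cA^\dagger,\cA]$ is multiplication by $h_1(\eta_1)+h_2(\eta_2)$, where
\[
h_i(n)=(n+1)\beta_i(n)-n\beta_i(n-1).
\]
Being symmetric, $\cK$ commutes with $\cA^\dagger$, and hence with this multiplication. So every jump conserves $g_1(\eta_1)+g_2(\eta_2)$, where $g_i=h_i-h_i(0)$.

We claim that one of the following holds:
\begin{itemize}
\item[(i)] $g_2(n)=ng_1(1)$ for all $n\in\Lambda$;
\item[(ii)] for all $n\ge1$, the only jump from $(0,n)$ is to $(n,0)$, at a constant rate $c>0$.
\end{itemize}
Case (ii) occurs when $\mu=c\delta_1$, or when only $c_M$ is nonzero. If $\mu([0,1))>0$, then $r_n(1)>0$ for all $n$, which gives (i). If $c_m>0$ for some $m<M$, then \eqref{samp} gives $g_1(j)+g_2(l)=g_2(j+l)$ for $j\le m$ and $l\le M-m$. The choices $l=0$, $l=1$ and $j=1$ show that $g_1$ and $g_2$ are linear with the same slope on $[0,m]$ and $[0,M-m]$ respectively. This again gives (i).

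The same alternative holds with the sites exchanged. Note that (ii) implies $g_1=g_2$. So unless (ii) holds at both corners, $g_1$ and $g_2$ are linear with a common slope $2\theta$. Summing $h_i$ then gives $\beta_i(n)=\alpha_i+\theta n$. For $\Lambda=\N_0$, positivity forces $\theta\ge0$. For finite $\Lambda$, $\beta_i(M)=0$ forces $\theta<0$ and $\alpha_i=M|\theta|$. If $\theta\neq0$, the factor $\lambda=1/|\theta|$ normalizes $\theta$ to $\pm1$.

Suppose (ii) holds at both corners, with rates $c$ and $c'$. By reversibility no jump leaves $(1,1)$. By consistency $\cK\eta_1=c\eta_2-c'\eta_1$, so $c=c'$. Detailed balance now gives $w_1=w_2$, and Lemma \ref{corner} shows that $\cK$ is a swap.

\emph{Step 3: the representation.} By Step 1 and \eqref{row}, $\cK$ has the same corner rows as $\sum c_m(S_m-I)$ or $\int\cK_z\,\mu(dz)$. By Lemma \ref{corner} the two matrices are equal. Conversely, these matrices are symmetric, commute with $\cA$ and have zero row sums. In cases a) and b) their off-diagonal entries are nonnegative, by Lemma \ref{Tz}.

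\emph{Step 4: atoms.} Let $\theta=1$ and $\alpha_1<1$. With $P=(1-z)t_1+zt_2$ and $Q=zt_1+(1-z)t_2$, the coefficient of $s_1s_2^{n-1}$ in $\Phi$ is
\[
w_{\alpha_2,1}(n-1)\big[(\alpha_1-\alpha_2)t_1Q^{n-1}+(\alpha_2+n-1)PQ^{n-1}-(n-1)t_1t_2Q^{n-2}\big].
\]
Hence, for $2\le j\le n-1$, we have $\alpha_1\cK_z((1,n-1),(j,n-j))=Y_n(z)R_n(z)$, where
\begin{align*}
Y_n(z)&=\binom njz^{j-2}(1-z)^{n-j-1},\\
R_n(z)&=\tfrac1n\big[(nz-j)\big((n+\alpha_2-1)z-j\big)+(\alpha_1-1)j(1-z)\big].
\end{align*}
Fix $z_0\in(0,1)$ and take $j=\lfloor nz_0\rfloor$. Then $Y_n(z)$ is a bounded multiple of the probability that a $\mathrm{Bin}(n-3,z)$ variable equals $j-2$. So, uniformly on $[0,1]$,
\[
\sqrt n\,Y_n(z)\le Ce^{-cn(z-z_0)^2},\qquad |R_n(z)|\le C\big(1+n(z-z_0)^2\big).
\]
Moreover $\sqrt n\,Y_n(z_0)$ has a positive limit, and $R_n(z_0)\to(\alpha_1-1)z_0(1-z_0)<0$. By dominated convergence, $\sqrt n\,\cK((1,n-1),(j,n-j))$ tends to a strictly negative multiple of $\mu(\{z_0\})$. Therefore $\mu(\{z_0\})=0$.
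\end{proof}

\begin{corollary}
Let $\cL$ be a two-body generator whose nonzero terms form a connected graph on $V$. Let $\nu=\bigotimes_iw_i>0$ with $w_i(0)=1$. Then $\cL$ is self-dual with function $F/\nu$ if and only if each nonzero $\cL_{ij}$ is one of the generators of Theorem \ref{class} for the weights $w_i,w_j$. In that case, unless all terms are swaps, $\lambda^nw_i(n)=w_{\alpha_i,\theta}(n)$ for all $i$, with common $\lambda$ and $\theta$.
\end{corollary}

\begin{proof}
By Theorem \ref{dual} and \cite[Theorem 4.1]{CGR}, self-duality amounts to reversibility and consistency. Reversibility holds edge by edge because each jump belongs to a single edge, and consistency does so by Lemma \ref{edge}. The last claim follows from Step 2 and connectedness.
\end{proof}

\begin{remark}\rm
Comparing corner rows identifies the known models. The measure $\mu=\delta_0$ gives the inclusion process, or independent walkers if $\theta=0$. For $\theta=1$ and $\alpha_1=\alpha_2=\alpha$, the discrete KMP model has $\mu(dz)\propto z^{\alpha}(1-z)^{\alpha-1}dz$, and the harmonic model has $\mu(dz)\propto(1-z)^{\alpha-1}dz$. Partial exclusion is a multiple of $S_1-I$.
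\end{remark}

\begin{remark}\label{irr}\rm
For equal weights, every nonzero generator in Theorem \ref{class} other than a swap is irreducible. If $\mu$ charges $(0,1)$, the corner communicates with its whole level. Otherwise $\cK$ is a swap plus a positive multiple of $\cK_0$. For $m<M$, two steps of $S_m$ can produce any step of $S_1$.
\end{remark}

\section{Consistency for systems with absorbing sites}

Let $V=\{1,\dots,N\}$, and add absorbing sites $0$ and $N+1$ of unlimited capacity. Fix an irreducible consistent generator $\cK$ on $\Lambda^2$, reversible for $w_{\alpha,\theta}\otimes w_{\alpha,\theta}$. Normalize it so that a single particle crosses the edge at rate $1$. We consider
\[
\cL=\sum_e\cK_e+\cH .
\]
The sum runs over the edges $e=\{y,y+1\}\subset V$. Under $\cH$, each particle independently jumps from $1$ to $0$ at rate $c_\ell>0$ and from $N$ to $N+1$ at rate $c_r>0$. This generator is consistent.

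We write configurations as tuples $x=(x_1\le\dots\le x_n)$, and $x_I$ for the subtuple indexed by $I\subseteq[n]=\{1,\dots,n\}$. A jump changes each coordinate by at most $1$. Let $p(x)$ be the probability that all particles are absorbed at $N+1$, with $p(\emptyset)=1$. If $Z$ is the number of particles absorbed there, the recursion of \cite[Section 5.2]{CGR} reads
\begin{equation}\label{rec}
\E_x\binom Zm=\sum_{|I|=m}p(x_I).
\end{equation}
Thus $p(x)$ is the one quantity that is not determined by systems with fewer particles. Equivalently, the unknown is the cumulant $\kappa(x)$, defined by
\[
p(x)=\sum_\pi\prod_{I\in\pi}\kappa(x_I),
\]
where $\pi$ runs over the partitions of $[n]$. We compute its asymptotics in Theorem \ref{main}, after four lemmas. The constants $C,c>0$ may depend on $n$ and on the model, but not on $N$, which we take large.

\subsection{The equation for the cumulants}

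The product $(f*g)(x)=\sum_{I\subseteq[n]}f(x_I)g(x_{I^c})$ is commutative and associative, with unit $\one_\emptyset$. Exponentials of functions are taken for this product, so that $p=\exp\kappa$.

For an edge $e$, let $[x]_e$ be the set of configurations obtained from $x$ by redistributing the particles in $e$. Let $\omega_ef(x)$ be the oscillation of $f$ on $[x]_e$. It vanishes unless $x$ has a particle in $e$.

\begin{lemma}\label{cum}
If $k(\emptyset)=0$, then
\[
\exp(-k)*\cL\exp k=\cL k+\sum_eQ_e(k),
\]
where $Q_e(0)=0$ and
\begin{equation}\label{Q}
|Q_e(k)-Q_e(k')|(x)\le C\sum_{|\pi|\ge2}\ \sum_{I\in\pi}\omega_e(k-k')(x_I)\prod_{J\in\pi\setminus\{I\}}(\omega_ek+\omega_ek')(x_J).
\end{equation}
\end{lemma}

\begin{proof}
The operator $\cH$ acts on each particle separately, so it is a derivation for $*$. It contributes $\cH k$.

Let $e=\{y,y+1\}$, and let $g$ be constant on each class $[x]_e$. Convolution with $g$ is a locally finite linear combination of the operators $(a_y+a_{y+1})^m\prod_{i\notin e}a_i^{m_i}$. By consistency it commutes with $\cK_e$. Take for $g$ the average of $k$ over each class, and put $k^\circ=k-g$. Then
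\[
\exp(-k)*\cK_e\exp k=\exp(-k^\circ)*\cK_e\exp k^\circ .
\]
Expand the right side in powers of $k^\circ$. The constant term is $0$, and the linear term is $\cK_ek^\circ=\cK_ek$. Call the remainder $Q_e(k)$. At $x$, it is a linear combination of boundedly many products $\prod_{I\in\pi}k^\circ(y_I)$, with $|\pi|\ge2$ and $y_I\in[x_I]_e$. The coefficients are bounded and do not depend on $k$. Since $|k^\circ|\le\omega_ek$, the bound \eqref{Q} follows.
\end{proof}

Since $\cL p=0$, we obtain
\begin{equation}\label{eq}
\cL\kappa+\sum_eQ_e(\kappa)=0 .
\end{equation}
If $x_i$ is absorbed, then $p(x_I)=p(x_i)p(x_{I\setminus\{i\}})$ for all $I\ni i$. Hence $\kappa(x)=0$ whenever $n\ge2$ and some particle is absorbed.

\subsection{An approximate solution}

Let $u(y)=p(y)$ be the one-particle absorption probability. Then $u(0)=0$, $u(N+1)=1$, and
\[
u(y)=\frac{y-1+1/c_\ell}{R}\quad\text{for }y\in V,\qquad R=N-1+\frac1{c_\ell}+\frac1{c_r}.
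\]
Following the exact solutions of the integrable models \cite{DLS,FG}, we set
\[
\eps=\frac{\theta}{\alpha R},\qquad\bar p(x)=\prod_{i=1}^n\frac{u(x_i)+(i-1)\eps}{1+(i-1)\eps}=:(\exp\bar\kappa)(x).
\]
Like $p$, the function $\bar p$ factorizes over absorbed particles. So $\bar\kappa(x)=0$ if $n\ge2$ and some particle is absorbed.

Define multi-affine polynomials by $f_1(v_1)=v_1$ and
\begin{equation}\label{fn}
f_{n+1}(v,v_{n+1})=nf_n(v)-\sum_{\emptyset\ne I\subseteq[n]}|I|\,f_{|I|}(v_I)\,f_{n+1-|I|}(v_{I^c},v_{n+1}),
\end{equation}
where $v=(v_1,\dots,v_n)$.

\begin{lemma}\label{bar}
We have $\bar\kappa(x)=\eps^{n-1}(f_n+\eps g_n)(u(x_1),\dots,u(x_n))$, where $g_n$ is a multi-affine polynomial whose coefficients stay bounded as $\eps\to0$. In particular, $\bar\kappa$ changes by at most $CN^{-n}$ in one jump, and $\omega_e\bar\kappa\le CN^{-n}$.
\end{lemma}

\begin{proof}
Regard $\bar p$ and $\bar\kappa$ as polynomials in the variables $v_i=u(x_i)$. For $I\subseteq[n]$ put $k'(v_I)=\bar\kappa(v_I,v_{n+1})$, so that $\bar p(v_I,v_{n+1})=(k'*\bar p)(v_I)$. Let $\mathcal N$ denote multiplication by $|I|$, which is a derivation for $*$. The definition of $\bar p$ gives
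\[
(1+\eps\mathcal N)(k'*\bar p)=(v_{n+1}+\eps\mathcal N)\bar p .
\]
Use $\mathcal N\bar p=(\mathcal N\bar\kappa)*\bar p$ and cancel $\bar p$. For $n\ge1$ this yields
\[
(1+n\eps)\,\bar\kappa(v,v_{n+1})=\eps\Big[n\bar\kappa(v)-\sum_{\emptyset\ne I\subseteq[n]}|I|\,\bar\kappa(v_I)\,\bar\kappa(v_{I^c},v_{n+1})\Big].
\]
The first claim follows by induction. The second holds because $\eps$ and the increments of $u$ are $O(1/N)$.
\end{proof}

Let $\mathcal X_n$ be the set of $n$-particle configurations with no absorbed particle. For $z\in\Z^n$ let $B_r(z)=\{x\in\mathcal X_n:|x-z|_\infty\le r\}$. We use the Morrey norms
\[
\|f\|_{(s)}=\sup_{z\in\Z^n,\ r\ge1}\ r^{-s}\sum_{x\in B_r(z)}|f(x)| .
\]
The next lemma corrects the error $\sigma:=\cL\bar\kappa+\sum_eQ_e(\bar\kappa)$ outside a set of codimension two.

\begin{lemma}\label{corr}
For $n\ge2$ there is a function $\chi$, supported on the $x\in\mathcal X_n$ that have two particles at the same site, such that
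\[
|\chi|\le CN^{-n},\qquad\|\sigma+\cL\chi\|_{(n-2)}\le CN^{-n}.
\]
\end{lemma}

\begin{proof}
By Lemmas \ref{cum} and \ref{bar}, $|\sigma|\le CN^{-n}$, and $\sigma(x)=0$ if some particle is absorbed. We also have $\sigma=\exp(-\bar\kappa)*\cL\bar p$. If all gaps $x_{j+1}-x_j$ are at least $2$, the particles jump as free walkers and keep their order. Since $\bar p$ is multi-affine and $u$ is harmonic, $\cL\bar p$ then vanishes at $x$ and at its subtuples. So $\sigma(x)=0$.

\emph{Two particles.} Let $y\le y'$ lie in $[2,N-1]$, at distance $d\le1$. Let $\gamma$ be the total rate from $d=0$ to $d=1$, and $q$ the total rate from $d=1$ to $d=0$. Detailed balance gives $(\alpha+\theta)\gamma=2\alpha q$. If $M=1$, the state $d=0$ does not exist and $\alpha+\theta=0$. Otherwise $\gamma>0$, by irreducibility. The rate from $d=1$ to $d=2$ is $2$.

By consistency, $\cL(y+y')=0$ and $\cL(y^2+y'^2)=4$. Consider
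\[
W=\alpha^2yy'+\alpha\theta\min(y,y')=\tfrac{\alpha^2}2(y^2+y'^2)+\tfrac{\alpha\theta}2(y+y')-\tfrac\alpha2(\alpha d^2+\theta d).
\]
We find $\cL W=b(d)$, with
\[
b(0)=\alpha^2(2-q),\qquad b(1)=-\tfrac12\alpha(\alpha+\theta)(2-q).
\]
For $M=1$ we get $b(1)=0$. Otherwise $b(1)=-qb(0)/\gamma$, that is,
\begin{equation}\label{dip}
b(d)=-\frac{b(0)}{\gamma}\,\cL\one_{\{d=0\}}\qquad\text{for }d=0,1 .
\end{equation}

\emph{One close pair.} Call $x$ \emph{simple} if, for some $i$, the points $x_i,x_{i+1}$ lie in $[2,N-1]$ at distance $d\le1$, and all other gaps are at least $2$. The other particles may be absorbed. For such $x$, $\cL\bar p(x_I)=0$ unless $I\supseteq\{i,i+1\}$. In that case the two numerators of $\bar p(x_I)$ that belong to the pair multiply to
\[
(\alpha R)^{-2}W+c'(x_i+x_{i+1})+c'',
\]
with constants $c',c''$ that depend on the rank of $i$ in $I$. The other factors are harmonic for the other particles. Consequently
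\[
\sigma(x)=b(d)\,Y_i(x),
\]
where $Y_i$ is a multi-affine polynomial in the $u(x_j)$, $j\ne i,i+1$, and does not depend on the position of the pair.

\emph{The corrector.} Put $\chi(x)=\sigma(x)/\gamma$ if $x$ is simple with $d=0$, and $\chi(x)=0$ otherwise. This function has the stated support and size.

Call $x\in\mathcal X_n$ \emph{exceptional} if two different pairs of particles are each within distance $4$, or if such a pair has a member within distance $4$ of $\{0,N+1\}$. Suppose $x$ is not exceptional. If all its gaps are at least $2$, then $\sigma(x)=\cL\chi(x)=0$. Otherwise $x$ is simple. At $x$ and at each configuration reached from it in one jump, we then have $\chi=\gamma^{-1}b(0)Y_i\one_{\{d=0\}}$. Since $Y_i$ is harmonic, \eqref{dip} gives $\cL\chi(x)=-\sigma(x)$. For $M=1$ both sides are zero.

Thus $\sigma+\cL\chi$ is bounded by $CN^{-n}$ and supported on exceptional configurations. Any $B_r(z)$ contains at most $Cr^{n-2}$ of these.
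\end{proof}

\subsection{An elliptic estimate}

Write $|\nabla v|=\sum_e\omega_ev$. At most $2n$ terms of this sum are nonzero.

\begin{lemma}\label{ell}
Let $n\ge2$, and let $v$ be a function of $n$-particle configurations that vanishes outside $\mathcal X_n$. Then
\[
\sup|v|+\big\||\nabla v|\big\|_{(n-1)}\le C(\log N)^n\,\|\cL v\|_{(n-2)} .
\]
\end{lemma}

\begin{proof}
Consider the chain killed on leaving $\mathcal X_n$, with transition probabilities $P_t$ and Green function $G$. Its rates are bounded. It is reversible for the product weight $\nu$, which lies between $c$ and $C$ on $\mathcal X_n$. Since $\cK$ is irreducible and only finitely many of its levels occur, the Dirichlet form $\cE(f)=-\langle f,\cL f\rangle_\nu$ satisfies
\begin{equation}\label{coer}
\cE(f)\ge c\sum_{x\in\mathcal X_n}\Big(|\nabla f|(x)^2+f(x)^2\,\one_{\{x_1=1\text{ or }x_n=N\}}\Big).
\end{equation}

\emph{Step 1: comparison with $\Z^n$.} Extend $f$ by zero to all ordered tuples in $\Z^n$ that respect the capacity. By \eqref{coer}, the sum of its squared increments over nearest-neighbour moves of one particle is at most $C\cE(f)$.

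Define a map $\Pi$ from $\Z^n$ onto these tuples as follows. Sort the coordinates, and if $\Lambda$ is finite, replace $x_i$ by $\max_{k\ge0}(x_{i-kM}+k)$. The map $\Pi$ fixes admissible ordered tuples, has fibres of bounded size, and is $1$-Lipschitz for $|\cdot|_\infty$. Two admissible tuples at distance at most $1$ are joined by at most $2n$ admissible moves: raise each of them to their coordinatewise maximum, starting with the last coordinate.

Hence $f\circ\Pi$ has $\ell^1$ and $\ell^2$ norms comparable to those of $f$, and its energy on $\Z^n$ is at most $C\cE(f)$. It is supported in a cube of side $N+2n$. The Nash and Poincar\'e inequalities of $\Z^n$ therefore give
\[
\|f\|_2^{2+4/n}\le C\cE(f)\|f\|_1^{4/n},\qquad\|f\|_2^2\le CN^2\cE(f).
\]
For a symmetric sub-Markov semigroup, the first inequality implies $\|P_t\|_{1\to\infty}\le Ct^{-n/2}$ \cite[Theorem 2.1]{CKS}. Combined with the second, this gives
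\begin{equation}\label{nash}
P_t(x,y)\le C(1+t)^{-n/2}e^{-ct/N^2}.
\end{equation}

\emph{Step 2: the Green function.} We use the method of Davies \cite{Da}. Let $g=\lambda|\cdot-x|_\infty$ with $0\le\lambda\le1$. Then
\[
\langle e^gf,\cL(e^{-g}f)\rangle_\nu=-\cE(f)+\sum_{y,y'}\nu(y)\cL(y,y')\big[\cosh(g(y)-g(y'))-1\big]f(y)f(y'),
\]
which is at most $C_1\lambda^2\langle f,f\rangle_\nu$. With $d=|x-y|_\infty$ it follows that
\begin{equation}\label{dav}
P_t(x,y)\le Ce^{-\lambda d+C_1\lambda^2t}.
\end{equation}
We claim that
\begin{equation}\label{green}
G(x,y)\le C(\log N)^{n-1}(1+d)^{2-n}.
\end{equation}
If $n=2$, or if $d\le2n\log N$, this follows by integrating \eqref{nash}. Otherwise take $\lambda=2n(\log N)/d$ and $t_0=d/(2C_1\lambda)\le CN^2$. By \eqref{dav}, the times $t\le t_0$ contribute at most $CN^{2-n}$. By \eqref{nash}, the remaining times contribute at most $Ct_0^{1-n/2}\le C(\log N)^{n/2-1}d^{2-n}$. This proves \eqref{green}.

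Now $v=-G\cL v$. Summing \eqref{green} over the $O(\log N)$ dyadic shells around $x$ gives the bound on $\sup|v|$.

\emph{Step 3: the gradient.} This is Caccioppoli's argument. Let $\zeta$ take values in $[0,1]$, be $1/r$-Lipschitz, equal $1$ on $B_{r+1}(z)$ and vanish outside $B_{2r+2}(z)$. Then
\[
\cE(\zeta v)=-\langle\zeta^2v,\cL v\rangle_\nu+\frac12\sum_{x,y\in\mathcal X_n}\nu(x)\cL(x,y)\big(\zeta(x)-\zeta(y)\big)^2v(x)v(y).
\]
By \eqref{coer},
\[
\sum_{B_r(z)}|\nabla v|^2\le Cr^{n-2}\big(\sup|v|\cdot\|\cL v\|_{(n-2)}+\sup|v|^2\big).
\]
Since $|B_r(z)|\le Cr^n$, the Cauchy--Schwarz inequality and Step 2 finish the proof.
\end{proof}

\subsection{Asymptotics of the absorption probabilities}

\begin{theorem}\label{main}
For every $n\ge1$ there is a constant $C$ such that, for all $N\ge2$ and all $x\in\mathcal X_n$,
\[
\Big|\kappa(x)-\Big(\frac\theta{\alpha N}\Big)^{n-1}f_n\Big(\frac{x_1}N,\dots,\frac{x_n}N\Big)\Big|\le C\,\frac{(\log N)^{n^2}}{N^n}.
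\]
\end{theorem}

\begin{proof}
Put $\delta=\kappa-\bar\kappa$. We have $u(y)=y/N+O(1/N)$ and $\eps=\theta/(\alpha N)+O(N^{-2})$. By Lemma \ref{bar} it therefore suffices to prove that, on $\mathcal X_n$,
\begin{equation}\label{ind}
\sup|\delta|+\big\||\nabla\delta|\big\|_{(n-1)}\le CN^{-n}(\log N)^{n^2}.
\end{equation}
For $n=1$ we have $\delta=0$. Let $n\ge2$, and assume \eqref{ind} for fewer particles. The function $v=\delta-\chi$ vanishes outside $\mathcal X_n$, and by \eqref{eq}
\[
\cL v=-(\sigma+\cL\chi)-\sum_e\big[Q_e(\kappa)-Q_e(\bar\kappa)\big].
\]
The first term is controlled by Lemma \ref{corr}. For the second, fix a partition $\pi$ and a block $I$ in \eqref{Q}. By Lemma \ref{bar} and the induction hypothesis, each block $J\ne I$ contributes a factor at most $CN^{-|J|}(\log N)^{|J|^2}$.

There is at least one such block, so the term vanishes unless $x_j\in e$ for some $j\notin I$. Given $x_I$ and $e$, this leaves at most $Cr^{n-|I|-1}$ choices of $x\in B_r(z)$. By the induction hypothesis again,
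\[
\sum_{x_I\in B_r(z_I)}\ \sum_e\omega_e\delta(x_I)\le Cr^{|I|-1}N^{-|I|}(\log N)^{|I|^2}.
\]
Since $\sum_{J\in\pi}|J|^2\le(n-1)^2+1$, we conclude that
\[
\|\cL v\|_{(n-2)}\le CN^{-n}(\log N)^{(n-1)^2+1}.
\]
As $(n-1)^2+1+n\le n^2$, Lemma \ref{ell} gives \eqref{ind} for $v$.

Finally, $|\chi|$ and $|\nabla\chi|$ are bounded by $CN^{-n}$ and vanish unless two particles are within distance $1$. A box $B_r(z)$ contains at most $Cr^{n-1}$ such configurations. So \eqref{ind} holds for $\chi$, and hence for $\delta$.
\end{proof}

\section{Correlation functions in non-equilibrium steady states}

We keep the bulk generator $\sum_e\cK_e$ and replace absorption by the reservoirs of \cite[Section 7]{CGR}. At site $1$, particles are created at rate $c_\ell\rho_\ell(1+\theta\eta_1/\alpha)$ and removed at rate $c_\ell\eta_1(1+\theta\rho_\ell/\alpha)$. The same happens at site $N$, with $c_r$ and $\rho_r$. The densities are positive, and smaller than $M$ if $\Lambda$ is finite.

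Let $d(k,n)=\alpha^k\binom nk/w_{\alpha,\theta}(k)$, so that $d(1,n)=n$. The bulk is self-dual with function $\prod_yd(\xi_y,\eta_y)$. A reservoir with parameters $c,\rho$ maps $d(k,\cdot)$ to $ck[\rho\,d(k-1,\cdot)-d(k,\cdot)]$. As in \cite{CGGR,CGR}, the process is therefore dual to the absorbing process of Section 5, with function
\[
\rho_\ell^{\xi_0}\rho_r^{\xi_{N+1}}\prod_{y\in V}d(\xi_y,\eta_y).
\]
By duality all moments converge as $t\to\infty$. The process is irreducible, so it has a unique stationary law, and these limits are its moments. We write $\langle\eta_{x_1};\dots;\eta_{x_n}\rangle$ for joint cumulants under this law.

\begin{corollary}\label{ness}
For every $n\ge2$, uniformly in $1\le x_1<\dots<x_n\le N$ and in the reservoir densities,
\[
\langle\eta_{x_1};\dots;\eta_{x_n}\rangle=(\rho_r-\rho_\ell)^n\Big[\Big(\frac\theta{\alpha N}\Big)^{n-1}f_n\Big(\frac{x_1}N,\dots,\frac{x_n}N\Big)+O\Big(\frac{(\log N)^{n^2}}{N^n}\Big)\Big].
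\]
\end{corollary}

\begin{proof}
By duality and \eqref{rec}, the stationary mean of $\eta_{x_1}\cdots\eta_{x_n}$ is
\[
\E_x\big[\rho_\ell^{\,n-Z}\rho_r^{\,Z}\big]=\sum_{I\subseteq[n]}\rho_\ell^{\,n-|I|}(\rho_r-\rho_\ell)^{|I|}p(x_I).
\]
This is the $*$-product of $x\mapsto\rho_\ell^{\,n}$ and $x\mapsto(\rho_r-\rho_\ell)^np(x)$. The first factor has no cumulants of order $n\ge2$. So the joint cumulant equals $(\rho_r-\rho_\ell)^n\kappa(x)$, which is the factorization found in \cite{FRS}. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Examples}

The recursion \eqref{fn} gives
\[
f_2=v_1(1-v_2),\qquad f_3=2v_1(1-2v_2)(1-v_3).
\]
The simple exclusion process is the case $\theta=-1$, $\alpha=1$. Up to the sign $(-1)^{n-1}$, the $f_n$ are thus the limiting correlation functions of \cite{DLS}.

By Remark \ref{irr}, Corollary \ref{ness} applies to every nonzero generator of Theorem \ref{class} with equal weights, except the swaps on spaces other than $\{0,1\}^2$. It covers the partial exclusion process for every $M$, with prefactor $(-1/(MN))^{n-1}$. It also covers the inclusion process and the discrete KMP model for every $\alpha>0$, with prefactor $(\alpha N)^{1-n}$. Once the one-particle rate is fixed, neither the L\'evy measure $\mu$ nor the boundary rates affect the leading order of any cumulant.

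\end{document}
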